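\documentclass{amsart}
\usepackage[margin=95pt]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title[Catalan's equation in rational numbers]
{Catalan's equation in rational numbers : prime power denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shorey and Tijdeman conjectured that the equation $x^m-y^n=1$ has only finitely many solutions in nonzero rationals $x,y$ and integers $m,n\geq 2$ with $mn>4$. We prove this for solutions whose denominators are prime powers, with an effective bound that is independent of the prime. We also prove finiteness when a single prime power accounts for more than two thirds of the denominator, measured logarithmically. The proofs combine linear forms in complex and $\ell$-adic logarithms with Stickelberger's theorem and a determinant of binomial series.
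\end{abstract}
\maketitle

%------------------------------
\section{Introduction}
%------------------------------

Tijdeman \cite{Ti} showed in 1976 that Catalan's equation has finitely many solutions in nonzero integers, and Mih\u{a}ilescu \cite{Mi2} later proved that they all come from the identity $3^2-2^3=1$. Much less is known about the equation
\begin{equation}\label{Cat}
x^m-y^n=1, \qquad x,y\in\Q^*, \quad m,n\geq 2, \quad mn>4 .
\end{equation}
Shorey and Tijdeman \cite[Chapter 12]{ST} conjectured that it too has finitely many solutions $(x,y,m,n)$; see also \cite{Wal}. The case $m=n$ is Fermat's equation. For general exponents, the basic result is the following theorem of van der Poorten \cite{vdP}; see also \cite[Theorem 12.4]{ST}. Here and below, $h(\cdot)$ is the absolute logarithmic height.

\begin{thm}[van der Poorten]\label{thm:vdP}
Let $S$ be a finite set of primes. If \eqref{Cat} holds and the denominator of $x$ is composed of primes in $S$, then $m$, $n$, $h(x)$ and $h(y)$ are bounded by an effectively computable constant depending on $S$.
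\end{thm}

The constant depends on the size of the primes in $S$, and not merely on their number. This comes from lower bounds for linear forms in $\ell$-adic logarithms, which lose a factor of about $\ell$. Theorem \ref{thm:vdP} therefore leaves open the possibility that \eqref{Cat} has a new solution in $\Z[1/\ell]$ for each of infinitely many primes $\ell$. In another direction, Mih\u{a}ilescu \cite{Mi4} has excluded solutions with arbitrary denominators for those pairs of prime exponents that satisfy a list of class number and congruence conditions.

Our main result rules out the possibility just described, with no hypothesis on the exponents.

\begin{thm}\label{Main}
There is an effectively computable absolute constant $C$ with the following property. If \eqref{Cat} holds and the denominator of $x$ is a power of a prime, then
$$
\max\{m,\,n,\,h(x),\,h(y)\}\leq C .
$$
In particular, for every sufficiently large prime $\ell$, the only solutions of \eqref{Cat} in $\Z[1/\ell]$ are given by $(\pm3)^2-2^3=1$.
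\end{thm}

The method allows many more denominators. Let $S$ be a finite set of primes and let $0<\kappa\leq 1$. Given $x\in\Q^*$, write $D$ for the largest divisor of the denominator of $x$ that has no prime factor in $S$. We call $x$ \emph{$(S,\kappa)$-admissible} if either $D=1$ or some prime power dividing $D$ is at least $D^\kappa$.

\begin{thm}\label{General}
Let $S$ be a finite set of primes and let $2/3<\kappa\leq 1$. Equation \eqref{Cat} has only finitely many solutions $(x,y,m,n)$ in which $x$ is $(S,\kappa)$-admissible. For these solutions, the greatest prime factor of $mn$ is effectively bounded in terms of $S$ and $\kappa$.
\end{thm}

This covers, for instance, all denominators with at most one prime factor outside $S$. We do not prove the conjecture of Shorey and Tijdeman for unrestricted denominators.

Both theorems reduce to the study of $x^p+y^q=1$ for primes $p<q$. We ask what share of $h(x)$ a single place can carry. Linear forms in logarithms show that the infinite place and any small prime carry a negligible share. This step is the argument of Tijdeman and van der Poorten; compare also the treatment of the $S$-unit term in \cite[Section 6]{BS}. For a large prime $\ell$ we work in $\Q(\zeta_p)$, where Stickelberger's theorem supplies many $q$-th powers. Their $q$-th roots are given $\ell$-adically by binomial series, but only up to unknown $q$-th roots of unity. The new ingredients are
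\begin{itemize}
\item a way to make about five sixths of these roots of unity trivial, which needs no information about class groups;
\item a determinant which turns this into an inequality for $h(x)$, sharp enough to be useful even when $p$ and $q$ are close;
\item an argument which reduces the problem to the case $\ell\equiv\pm1\pmod{pq}$.
\end{itemize}

Several of our tools come from work on the integral equation, for which see \cite{BBM}. The use of Stickelberger's theorem is due to Mih\u{a}ilescu \cite{Mi1}, as is the idea of proving nonvanishing from the $q$-adic size of the coefficients of a binomial series \cite{Mi2}. Lemma \ref{lem:crude} adapts a box principle argument from \cite{Mi3}, which builds on work of Bugeaud and Hanrot \cite{BH}. The inequality of Section \ref{sec:det} may be viewed as an explicit, one-sided case of Bombieri's form \cite{Bo} of Weil's decomposition theorem.

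We reduce to prime exponents in Section \ref{sec:small} and apply linear forms in logarithms in Section \ref{sec:logs}. Section \ref{sec:cyc} treats the roots of unity, and Section \ref{sec:det} the determinant. Theorems \ref{Main} and \ref{General} are proved in Section \ref{sec:large}.

%------------------------------
\section{Small and equal exponents}\label{sec:small}
%------------------------------

We remove the exponents $2$ and $3$, and the case of equal exponents, by quoting known results. The following theorem is due to Darmon and Merel \cite{DM} for $r\geq7$ (their modularity hypothesis was proved in \cite{BCDT}) and to Poonen \cite{Po} for $r=5$.

\begin{thm}[Darmon--Merel, Poonen]\label{thm:DM}
If $r\geq5$ is prime, then neither $A^r+B^r=C^2$ nor $A^r+B^r=C^3$ has a solution in nonzero coprime integers.
\end{thm}

What remains is the equation
\begin{equation}\label{eq-main}
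x^p+y^q=1,\qquad x,y\in\Q^*,\qquad 5\leq p<q \ \text{ prime}.
\end{equation}

\begin{lem}\label{lem:reduce}
Let $(x_0,y_0,m,n)$ be a solution of \eqref{Cat} other than $(\pm3,2,2,3)$. Then there is a solution of \eqref{eq-main} with $\{x^p,y^q\}=\{x_0^m,-y_0^n\}$, in which $q$ is the greatest prime factor of $mn$.
\end{lem}

\begin{proof}
Let $a$ and $b$ be the greatest prime factors of $m$ and $n$. If $a=b=2$, then $4$ divides $m$ or $n$. This gives a rational point with $uv\neq0$ on one of the curves $u^2=v^4\pm1$, which Fermat showed to be impossible. The case $a=b>2$ is excluded by Wiles \cite{Wi}. If $\{a,b\}=\{2,3\}$, we use the classical fact that the only rational points with $uv\ne0$ on the curves $u^2=v^3\pm1$ are $(u,v)=(\pm3,2)$. These lead to the excluded solutions.

In the other cases $a\neq b$ and $\max\{a,b\}\geq5$. Comparing denominators, we may write $x_0^{m/a}=X/Z^b$ and $y_0^{n/b}=Y/Z^a$ with $X,Y,Z$ pairwise coprime and $X^a-Y^b=Z^{ab}$. Theorem \ref{thm:DM} now shows that $\min\{a,b\}\geq5$, and we take $\{p,q\}=\{a,b\}$.
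\end{proof}

The numbers $x_0^m$, $y_0^n$ and $x^p$ have the same denominator. Hence $x$ has a prime power denominator, or is $(S,\kappa)$-admissible, exactly when the same is true of $x_0$. Moreover, neither $x_0$ nor $y_0$ can be $\pm1$, so both have height at least $\log 2$. A bound for $q$ and $h(x)$ therefore gives a bound for $m$, $n$, $h(x_0)$ and $h(y_0)$.

From now on, $(x,y,p,q)$ is a solution of \eqref{eq-main}. We write
$$
x=\frac{X}{Z^q},\qquad y=\frac{Y}{Z^p},\qquad X^p+Y^q=Z^{pq},
$$
with $X,Y,Z$ pairwise coprime and $Z$ positive. By Mih\u{a}ilescu's theorem \cite{Mi2}, we have $Z\geq2$. For each place $v$ of $\Q$, with its usual absolute value $|\cdot|_v$, put
$$
\lambda_v=\log\max\{1,|x|_v\},\qquad h=h(x)=\sum_v\lambda_v,\qquad w_v=\lambda_v/h .
$$
Thus the weights $w_v$ sum to $1$, and
\begin{equation}\label{hlow}
h\geq q\log Z\geq q\log2 .
\end{equation}

Let $\Phi=(Z^{pq}-X^p)/(Z^q-X)$, so that $(Z^q-X)\Phi=Y^q$. Set $e=1$ if $p\mid Z^q-X$, and $e=0$ otherwise. As is well known, $\gcd(Z^q-X,\Phi)=p^e$ and $\ord_p\Phi=e$. It follows that $\Phi/p^e$ and $p^e(Z^q-X)$ are $q$-th powers. The same reasoning applies with the exponents interchanged, and so
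\begin{equation}\label{factor}
1-x=p^{-e}\alpha^q\qquad\text{and}\qquad 1-y=q^{-e'}\beta^p
\end{equation}
for some $\alpha,\beta\in\Q^*$ and $e'\in\{0,1\}$.

%------------------------------
\section{Linear forms in logarithms : the small places}\label{sec:logs}
%------------------------------

Put $N_\infty=1$, and $N_v=\ell$ when $v$ corresponds to the prime $\ell$. All implied constants in this section are absolute and effective. Our aim is the following bound.

\begin{prop}\label{prop:logs}
For every place $v$ of $\Q$, we have $w_v\ll N_v(\log q)^3/p$.
\end{prop}

We need only a weak form of the estimates of Matveev \cite{Ma}, for $v=\infty$, and of Yu \cite{Yu}, for finite $v$.

\begin{thm}[Matveev, Yu]\label{thm:logs}
For $i=1,2,3$, let $\eta_i\in\Q^*$, let $A_i\geq\max\{1,h(\eta_i)\}$, and let $b_i$ be an integer with $|b_i|\leq B$, where $B\geq3$. If $\Gamma=\eta_1^{b_1}\eta_2^{b_2}\eta_3^{b_3}\neq1$, then
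$$
-\log|\Gamma-1|_v\leq c\,N_vA_1A_2A_3\log B
$$
for every place $v$, where $c$ is an effectively computable absolute constant.
\end{thm}

\begin{proof}[Proof of Proposition \ref{prop:logs}]
We may suppose that $\lambda_v>0$ and $\log q\leq p$, since otherwise the claim is trivial. By \eqref{factor} and \eqref{eq-main}, the number $\Gamma=-(1-x)^p/(1-y)^q$ satisfies
\begin{equation}\label{Gamma}
\Gamma=p^{-ep}\,q^{e'q}\,(-\alpha/\beta)^{pq}=\frac{(1-1/x)^p}{(1-x^{-p})(1-1/y)^q}.
\end{equation}

We first check that $\Gamma\neq1$. The integers $Z^q-X$ and $Z^p-Y$ divide $Y^q$ and $X^p$ respectively, so they are coprime. If $\Gamma=1$, then $(Z^q-X)^p=-(Z^p-Y)^q$, so one of them is $1$ and the other is $-1$. Since $Z\geq2$, both $x$ and $y$ are then positive and one of them exceeds $1$. This contradicts \eqref{eq-main}.

Next, we have
$$
qh(\alpha)\leq h+\log 2p,\qquad ph(\beta)\leq h(y)+\log 2q,\qquad qh(y)\leq ph+\log2 .
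$$
Together with \eqref{hlow} and $\log q\leq p$, these give $\max\{1,h(\alpha/\beta)\}\ll h/q$. Theorem \ref{thm:logs}, with $B=pq$, now yields
\begin{equation}\label{lower}
-\log|\Gamma-1|_v\leq c'N_v(\log q)^3\,h/q
\end{equation}
for an effective absolute constant $c'$.

Put $L=p\lambda_v/q$. If $v$ is finite, then $|1/x|_v\leq|1/y|_v=\exp(-L)<1$, so the last expression in \eqref{Gamma} gives $|\Gamma-1|_v\leq\exp(-L)$. If $v=\infty$, then either $L<2\log q$, or $|x|\geq\exp(L)\geq q^2$ and $|y|\geq\frac12\exp(L)$. In the latter case
$$
|\log\Gamma|\leq2(1+p+2q)\exp(-L)\leq6q\exp(-L)<1,
$$
and so $|\Gamma-1|\leq12q\exp(-L)$. In every case, \eqref{lower} and \eqref{hlow} give $L\ll N_v(\log q)^3h/q$, as required.
\end{proof}

%------------------------------
\section{Cyclotomic $q$-th powers and their branches}\label{sec:cyc}
%------------------------------

Let $\zeta$ be a primitive $p$-th root of unity and let $K=\Q(\zeta)$. Its Galois group $G$ consists of the automorphisms $\sigma_c:\zeta\mapsto\zeta^c$ with $p\nmid c$. The roots of unity in $K$ have order dividing $2p$. Hence they are all $q$-th powers, and $q$-th roots in $K$ are unique. Put
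$$
\varrho=1-\zeta/x .
$$
Let $J$ be the set of $\theta\in\F_q[G]$ such that $\sigma_{-1}\theta=-\theta$ and $\varrho^\Theta\in(K^*)^q$ for one, and hence every, lift $\Theta\in\Z[G]$ of $\theta$. Then $J$ is an ideal of $\F_q[G]$. We write $\supp\theta$ for the set of elements of $G$ with nonzero coefficient in $\theta$.

\subsection{Stickelberger elements}

For $p\nmid a$, let
$$
\Theta_a=\sum_{c=1}^{p-1}\left\lfloor\frac{ac}{p}\right\rfloor\sigma_c^{-1}.
$$
Stickelberger's theorem \cite[Lemma 6.9 and Theorem 6.10]{Wa} states that each $\Theta_a$ annihilates the class group of $K$. We shall use the two combinations
\begin{align*}
\phi&=\Theta_3-2\Theta_2=\sum_{p/3<c<p/2}\left(\sigma_c^{-1}-\sigma_{-c}^{-1}\right),\\
\psi&=\Theta_6-\Theta_4-\Theta_3=\sum_{p/6<c<p/4}\left(\sigma_c^{-1}-\sigma_{-c}^{-1}\right).
\end{align*}
To verify these formulas, evaluate the coefficients for $c<p/2$ and use $\lfloor ac/p\rfloor+\lfloor a(p-c)/p\rfloor=a-1$. The second combination is classical. It underlies a congruence of Stafford and Vandiver \cite{SV} for Bernoulli numbers, and the same step function occurs in the study of integral factorial ratios \cite{So}. We use the same letters for the reductions of $\phi$ and $\psi$ modulo $q$. Note that $\phi\neq0$, and that $\psi\ne0$ for $p\geq11$.

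\begin{lem}\label{lem:stick}
Let $\Theta\in\Z[G]$ satisfy $\sigma_{-1}\Theta=-\Theta$.
\begin{enumerate}[label=(\roman*)]
\item If $\Theta\neq0$, then $\varrho^\Theta\neq1$.
\item If $\Theta$ annihilates the class group of $K$, then $\varrho^\Theta\in(K^*)^q$. In particular, $\phi,\psi\in J$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\eta=(X-\zeta Z^q)/(1-\zeta)^e$. This is an algebraic integer of norm $\Phi/p^e$. Its conjugates are prime to $p$ and, as $\gcd(X,Z)=1$, pairwise coprime. Since the norm is a $q$-th power, $(\eta)=\mathfrak a^q$ for some ideal $\mathfrak a$. Also $\Phi\geq\frac12Z^{q(p-1)}>p$, so $\eta$ is not a unit.

The hypothesis on $\Theta$ implies that $X^\Theta=1$ and that $(1-\zeta)^\Theta$ is a root of unity. Thus $\varrho^\Theta/\eta^\Theta$ is a root of unity. Part (i) follows, because the conjugates of $\eta$ are pairwise coprime nonunits.

For (ii), the ideal $\mathfrak a^\Theta$ is principal, so $\eta^\Theta=\varepsilon\nu^q$ with $\varepsilon$ a unit and $\nu\in K^*$. Dividing by the complex conjugate gives $\eta^{2\Theta}=(\varepsilon/\overline\varepsilon)(\nu/\overline\nu)^q$. Here $\varepsilon/\overline\varepsilon$ is a root of unity, and hence a $q$-th power. As $q$ is odd, $\eta^\Theta$ is a $q$-th power, and so is $\varrho^\Theta$.
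\end{proof}

\subsection{Binomial series}

For $\Theta=\sum_cn_c\sigma_c\in\Z[G]$, define
$$
f_\Theta(T)=\prod_{c=1}^{p-1}(1-\zeta^cT)^{n_c/q}=\sum_{j\geq0}a_j(\Theta)T^j\in K[[T]],
\qquad \omega(\Theta)=-\sum_{c=1}^{p-1}n_c\zeta^c .
$$
The next lemma is essentially in \cite{Mi2}.

\begin{lem}\label{lem:coeff}
For all $j\geq0$, we have $a_j(\Theta)\in\Z[\zeta,1/q]$ and $j!\,q^ja_j(\Theta)\in\Z[\zeta]$. Moreover,
$$
j!\,q^ja_j(\Theta)\equiv\omega(\Theta)^j\pmod{q}.
$$
\end{lem}

\begin{proof}
The first assertion holds because $\binom{n/q}{j}\in\Z[1/q]$ for $n\in\Z$. The coefficient of $T^j/j!$ in $(1-q\zeta^cT)^{n/q}$ is $n(n-q)\cdots(n-(j-1)q)(-\zeta^c)^j$. This is integral, and is congruent modulo $q$ to the corresponding coefficient of $\exp(-n\zeta^cT)$. Both properties are preserved when such series are multiplied.
\end{proof}

Call a place $v$ of $\Q$ a \emph{pole} if $|x|_v\geq2$. The finite poles are the primes dividing $Z$. Let $\C_v$ be the completion of an algebraic closure of $\Q_v$. For each pole $v$, fix an embedding $\iota:K\to\C_v$. The series
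$$
F_v(\Theta)=\sum_{j\geq0}\iota(a_j(\Theta))\,x^{-j}
$$
converges absolutely. For $v=q$, this is because $|\iota a_j(\Theta)|_q\leq q^{2j}$ while $|x|_q\geq q^q$. We have
$$
F_v(\Theta+\Theta')=F_v(\Theta)F_v(\Theta')\qquad\text{and}\qquad F_v(q\Theta)=\iota(\varrho^\Theta).
$$

If $\Theta$ lifts an element $\theta$ of $J$, let $\gamma(\Theta)$ be the $q$-th root of $\varrho^\Theta$ in $K$, and put
$$
\xi_v(\theta)=\iota(\gamma(\Theta))/F_v(\Theta).
$$
The right-hand side is a $q$-th root of unity, is multiplicative in $\Theta$, and equals $1$ on $q\Z[G]$. So we obtain a well-defined homomorphism $\xi_v:J\to\mu_q$, whose values lie in $\Q_v(\iota\zeta)$.

Every embedding $\tau:K\to\C_v$ is of the form $\iota\sigma$ with $\sigma\in G$. We say that $\tau$ is \emph{principal} for $\theta\in J$ if $\xi_v(\sigma\theta)=1$. Since $\gamma(\sigma\Theta)=\sigma\gamma(\Theta)$ and $a_j(\sigma\Theta)=\sigma a_j(\Theta)$, this means that
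\begin{equation}\label{principal}
\tau(\gamma(\Theta))=\sum_{j\geq0}\tau(a_j(\Theta))\,x^{-j}
\end{equation}
for every lift $\Theta$ of $\theta$. An embedding that is principal for $\theta$ is principal for all $\F_q$-multiples of $\theta$.

The field $\Q_q(\zeta)$ is unramified over $\Q_q$, and $\Q_p(\zeta)$ has residue field $\F_p$ with $p<q$. Neither contains a primitive $q$-th root of unity. Therefore
\begin{equation}\label{auto}
\text{if $v\in\{p,q\}$ is a pole, then $\xi_v$ is trivial.}
\end{equation}

\subsection{A first bound}

The following estimate will ensure that $p$ is large whenever $q$ is.

\begin{lem}\label{lem:crude}
For every place $v$ of $\Q$, we have $w_v\leq5p^2/\sqrt q$.
\end{lem}

\begin{proof}
If $v$ is not a pole, then $w_v\leq1/q$ by \eqref{hlow}. If $2p>\sqrt q$, the bound exceeds $1$. So suppose that $v$ is a pole and that $2p\leq\sqrt q$.

The identity of $G$ has coefficient $0$ in $\phi$ and coefficient $1$ in $\phi'=\sigma_{(p-1)/2}\phi$, so $\phi$ and $\phi'$ are linearly independent. By the box principle, there are integers $i,j$, not both zero and of absolute value at most $\sqrt q$, such that $\xi_v(i\phi+j\phi')=1$. Let $\Theta=i\phi+j\phi'\in\Z[G]$ and $\gamma=\gamma(\Theta)$. Then $\gamma\neq1$ by Lemma \ref{lem:stick}. The absolute values of the coefficients of $\Theta$ have sum at most $2p\sqrt q\leq q$. As $h(\varrho)\leq h+\log2\leq2h$, we get $h(\gamma)\leq4ph/\sqrt q$.

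On the other hand, $\iota\gamma=F_v(\Theta)$, and we claim that $|\iota\gamma-1|_v\leq q^2/|x|_v$. For finite $v$ this follows from Lemma \ref{lem:coeff}. For $v=\infty$ we have $|\log F_v(\Theta)|\leq2/|x|\leq1$, so that $|\iota\gamma-1|\leq4/|x|$. Liouville's inequality $\log|\iota\gamma-1|_v\geq-(p-1)h(\gamma-1)$ now gives
$$
\lambda_v\leq\frac{4p^2h}{\sqrt q}+p\log2+2\log q .
$$
Dividing by $h$ and using \eqref{hlow} completes the proof.
\end{proof}

\subsection{Many principal embeddings}

We know nothing about the homomorphism $\xi_v$, and little about the dimension of $J$. The fact that $J$ is an ideal is nevertheless enough for the following lemma.

\begin{lem}\label{lem:sparse}
Let $v$ be a pole and let $\chi\in J$ be nonzero. Then there is a nonzero $\theta\in J$ for which all but at most $\#\supp\chi$ of the embeddings $K\to\C_v$ are principal.
\end{lem}

\begin{proof}
Identify $\mu_q$ with the additive group $\F_q$, and extend $\xi_v$ to a linear form $\xi$ on $\F_q[G]$. Put $b=\sum_{\sigma\in G}\xi(\sigma)\sigma^{-1}$. Then
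$$
\theta b=\sum_{\sigma\in G}\xi(\sigma\theta)\,\sigma^{-1}
$$
for all $\theta\in G$, and so, by linearity, for all $\theta\in\F_q[G]$. For $\theta\in J$, the number of embeddings that are not principal is therefore $\#\supp(\theta b)$.

Multiplication by $b$ is a linear map from the finite-dimensional space $J$ to itself. If it has a nonzero kernel, we choose $\theta\neq0$ with $\theta b=0$. Otherwise it is surjective, and we choose $\theta$ with $\theta b=\chi$.
\end{proof}

For most primes, the Frobenius automorphism gives more.

\begin{lem}\label{lem:frob}
Suppose that $p\geq11$, and let $\ell\mid Z$ be a prime with $\ell\not\equiv\pm1\pmod{pq}$. Then there is a nonzero $\theta\in J$ with $\#\supp\theta\leq2\,\#\supp\psi$ for which every embedding $K\to\C_\ell$ is principal.
\end{lem}

\begin{proof}
If $\ell\in\{p,q\}$, we take $\theta=\psi$ and use \eqref{auto}. Otherwise, apply the Frobenius automorphism of $\Q_\ell(\iota\zeta)$ to the definition of $\xi_\ell$. It is continuous, induces $\sigma_\ell$ on $K$, and raises $q$-th roots of unity to the power $\ell$. Hence $\xi_\ell(\sigma_\ell\chi)=\xi_\ell(\chi)^\ell$ for all $\chi\in J$. It follows that every embedding is principal for
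$$
\theta=(\sigma_\ell-\ell)\psi .
$$

It remains to show that $\theta\neq0$. Suppose that $\sigma_\ell\psi=\ell\psi$ in $\F_q[G]$. The nonzero coefficients of $\psi$ are $\pm1$, so $\ell\equiv\epsilon\pmod q$ for some $\epsilon\in\{1,-1\}$. Then $\sigma_{\epsilon\ell}\psi=\psi$, which means that multiplication by $\epsilon\ell$ modulo $p$ permutes the integers in the interval $(p/6,p/4)$. Let $c_0$ and $c_1$ be the least and greatest of these integers. Their total $(c_1-c_0+1)(c_0+c_1)/2$ is not divisible by $p$, so $\epsilon\ell\equiv1\pmod p$. Thus $\ell\equiv\epsilon\pmod{pq}$, contrary to hypothesis.
\end{proof}

%------------------------------
\section{A determinant : the large places}\label{sec:det}
%------------------------------

We now show that the existence of many principal embeddings restricts $\lambda_v$. Unlike Proposition \ref{prop:logs}, the resulting inequality is the same for all poles $v$.

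\begin{prop}\label{prop:det}
Let $v$ be a pole and let $\theta\in J$ be nonzero, with $\#\supp\theta=2k$. Suppose that at least $\delta(p-1)$ of the embeddings $K\to\C_v$ are principal for $\theta$. Then, for every integer $d$ with $1\leq d\leq q-1$,
\begin{equation}\label{general}
\delta(k+d)\lambda_v-kh\leq E\log(3q),\qquad\text{where}\quad E=dk+\frac{d(d+3)}2 .
\end{equation}
In particular, taking $d=2k$,
\begin{equation}\label{special}
3\delta\lambda_v-h\leq(4k+3)\log(3q).
\end{equation}
\end{prop}

Since $\sigma_{-1}\theta=-\theta$, the number $k$ is an integer with $1\leq k\leq(p-1)/2$. In particular $k+d<\frac32(q-1)$.

For $1\leq t\leq d$, let $\theta_t=\sum_cn_{t,c}\sigma_c\in\Z[G]$ be the lift of $t\theta$ with $0\leq n_{t,c}<q$. Its nonzero coefficients form $k$ pairs, each with sum $q$, so $\sum_cn_{t,c}=kq$. Write $\gamma_t=\gamma(\theta_t)$ and $a_{t,j}=a_j(\theta_t)$. Then
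\begin{equation}\label{power}
(x^k\gamma_t)^q=\prod_{c=1}^{p-1}(x-\zeta^c)^{n_{t,c}} .
\end{equation}
We define
$$
r_t=x^k\gamma_t-\sum_{j=0}^ka_{t,j}x^{k-j}
\qquad\text{and}\qquad
\Delta=\det\big(r_t,\ a_{t,k+1},\ \ldots,\ a_{t,k+d-1}\big)_{1\leq t\leq d}\in K .
$$

Suppose that $\tau$ is an embedding, at any pole, which is principal for $\theta$. By \eqref{principal}, we have $\tau r_t=\sum_{j>k}\tau(a_{t,j})x^{k-j}$. After subtracting multiples of the other columns, we may therefore replace the first column of $\tau\Delta$ by the column with entries
\begin{equation}\label{tail}
R_t=\sum_{j\geq k+d}\tau(a_{t,j})\,x^{k-j}.
\end{equation}
If the pole is $q$ and $\mathfrak m$ is the maximal ideal of the valuation ring of $\C_q$, then
\begin{equation}\label{qtail}
(k+d)!\,q^{k+d}x^dR_t\equiv\tau(\omega(\theta_t))^{k+d}\pmod{\mathfrak m}.
\end{equation}
Indeed, by Lemma \ref{lem:coeff} the term $j=k+d$ gives the right-hand side. For $j=k+d+i$ with $i\geq1$, we have $\ord_q(j!)<j/(q-1)<\frac32+i$. Since $\ord_q x\leq-q$, the corresponding term on the left has valuation at least $(q-2)i-\frac32>0$.

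\begin{lem}\label{lem:nonzero}
We have $\Delta\neq0$.
\end{lem}

\begin{proof}
The numbers $\zeta,\ldots,\zeta^{p-1}$ form a basis of $\Z[\zeta]$ and $\theta\neq0$, so $q\nmid\omega(\theta_1)$. As $q$ is unramified in $K$, there is an embedding $\tau:K\to\C_q$ for which $u=\tau(\omega(\theta_1))$ is a unit. By Lemma \ref{lem:coeff},
\begin{equation}\label{vander}
j!\,q^j\tau(a_{t,j})\equiv(tu)^j\pmod{\mathfrak m}.
\end{equation}

Suppose first that $q\nmid Z$. Then $x$ is integral at $q$, and so is $\tau(x^k\gamma_t)$, by \eqref{power}. Hence \eqref{vander} gives $k!\,q^k\tau(r_t)\equiv-(tu)^k\pmod{\mathfrak m}$. After scaling its columns, the matrix of $\tau\Delta$ is congruent to the matrix with entries $(tu)^j$, for $1\leq t\leq d$ and $k\leq j\leq k+d-1$.

Suppose next that $q\mid Z$. Then $\tau$ is principal, by \eqref{auto}. Using \eqref{qtail} and \eqref{vander}, we arrive, up to the order of the columns, at the matrix with entries $(tu)^j$, for $1\leq t\leq d$ and $k+1\leq j\leq k+d$.

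The numbers $u,2u,\ldots,du$ are distinct and nonzero modulo $\mathfrak m$, since $d<q$. By Vandermonde's formula, both matrices are invertible modulo $\mathfrak m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:det}]
For each place $s$ of $\Q$, put $C_s=3^E$ if $s=\infty$, put $C_s=q^E$ if $s=q$, and put $C_s=1$ otherwise. We claim that every embedding $\tau:K\to\C_s$ satisfies
\begin{equation}\label{bound1}
|\tau\Delta|_s\leq C_s\exp(k\lambda_s),
\end{equation}
and that, if $s=v$ and $\tau$ is principal for $\theta$, then
\begin{equation}\label{bound2}
|\tau\Delta|_s\leq C_s\exp(-d\lambda_s).
\end{equation}

Let $s$ be finite and different from $q$. The $\tau(a_{t,j})$ are then integral. So \eqref{power} gives $|\tau r_t|_s\leq\exp(k\lambda_s)$, while in the principal case \eqref{tail} gives $|R_t|_s\leq\exp(-d\lambda_s)$. Both claims follow.

Let $s=q$. For $j\leq k+d<2q$, Lemma \ref{lem:coeff} gives $|\tau a_{t,j}|_q\leq q^{j+1}$. Hence $|\tau r_t|_q\leq q^{k+1}\exp(k\lambda_q)$, while in the principal case \eqref{qtail} gives $|R_t|_q\leq q^{k+d+1}\exp(-d\lambda_q)$. Both claims follow, since $\sum_{j=k+1}^{k+d}(j+1)=E$.

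Let $s=\infty$. The exponents $n_{t,c}/q$ are nonnegative with sum $k$, so $|\tau f_{\theta_t}(T)|\leq2^k$ for $|T|<1$. Cauchy's inequality gives $|\tau a_{t,j}|\leq2^k$ for all $j$. With \eqref{power}, this yields $|\tau r_t|\leq(k+2)2^k\exp(k\lambda_\infty)$. In the principal case $|x|\geq2$, and so $|R_t|\leq2^{k+1}\exp(-d\lambda_\infty)$. Both claims follow from the inequality
$$
d!\,(k+2)\,2^{dk}\leq3^E,
$$
which holds because $k+2\leq3(3/2)^k$ and $d!\leq3^{d(d+1)/2}$.

By Lemma \ref{lem:nonzero}, we may apply the product formula to the norm of $\Delta$. Using \eqref{bound1} and \eqref{bound2}, we obtain
$$
0=\frac1{p-1}\sum_s\ \sum_{\tau:K\to\C_s}\log|\tau\Delta|_s\leq E\log(3q)+kh-\delta(k+d)\lambda_v .
$$
This is \eqref{general}. For $d=2k\leq p-1$, we have $E=k(4k+3)$, and division by $k$ gives \eqref{special}.
\end{proof}

%------------------------------
\section{Equation \eqref{eq-main} : bounds for exponents and heights}\label{sec:large}
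%------------------------------

\subsection{An upper bound for $q$}

\begin{prop}\label{prop:exp}
Let $S$ be a finite set of primes and let $2/3<\kappa\leq1$. If \eqref{eq-main} holds and $x$ is $(S,\kappa)$-admissible, then $q$ is bounded by an effectively computable constant depending only on $S$ and $\kappa$.
\end{prop}

\begin{proof}
We suppose that $q$ is large and derive a contradiction. Each $o(1)$ below tends to $0$ as $q\to\infty$, at an effective rate depending only on $S$ and $\kappa$.

Let $W=w_\infty+\sum_{v\in S}w_v$, and let $D$ be the largest divisor of $Z^q$ with no prime factor in $S$. Then $\log D=(1-W)h$. By admissibility, either $W=1$ or there is a prime $\ell\mid Z$ outside $S$ with
\begin{equation}\label{adm}
w_\ell\geq\kappa(1-W).
\end{equation}
In both cases, some set of at most $\#S+2$ places has total weight at least $\kappa>1/2$. Lemma \ref{lem:crude} then gives
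$$
q\leq100\,(\#S+2)^2p^4 .
$$
Thus $p$ is large and $\log q\ll\log p$. Proposition \ref{prop:logs} now shows that $W=o(1)$. So the prime $\ell$ exists, and by \eqref{adm},
\begin{equation}\label{dominant}
h\leq\left(\kappa^{-1}+o(1)\right)\lambda_\ell .
\end{equation}
We shall also use the inequalities
\begin{equation}\label{easy}
\lambda_\ell\geq q\log\ell,\qquad q\log p\geq p\log q,\qquad \#\supp\psi\leq\frac p6+2 .
\end{equation}
The second of these holds because $t/\log t$ is increasing for $t\geq3$.

Suppose first that $\ell\not\equiv\pm1\pmod{pq}$. By Lemma \ref{lem:frob}, inequality \eqref{special} holds with $v=\ell$, $\delta=1$ and some $k\leq p/6+2$. Hence
$$
\left(3-\kappa^{-1}-o(1)\right)q\log\ell\leq\left(\tfrac23+o(1)\right)p\log q\leq\left(\tfrac23+o(1)\right)q\log p .
$$
Since $3-\kappa^{-1}>3/2$, it follows that $\ell\leq\sqrt p$. Proposition \ref{prop:logs} then gives $w_\ell\ll(\log q)^3/\sqrt p=o(1)$, which contradicts \eqref{dominant}.

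We must therefore have $\ell\equiv\pm1\pmod{pq}$. As $\ell$ is prime and $pq-1$ is even, $\ell>pq$. By \eqref{easy},
\begin{equation}\label{big}
\lambda_\ell\geq q\log p+q\log q\geq2p\log q .
\end{equation}
By Lemma \ref{lem:sparse} with $\chi=\psi$, inequality \eqref{special} holds with $v=\ell$, $\delta=5/6-o(1)$ and some $k\leq(p-1)/2$. Combining it with \eqref{dominant}, we find that
$$
\left(\tfrac52-\kappa^{-1}-o(1)\right)\lambda_\ell\leq(2+o(1))\,p\log q .
$$
Since $\frac52-\kappa^{-1}>1$, this contradicts \eqref{big}.
\end{proof}

\subsection{Proof of Theorem \ref{General}}

Lemma \ref{lem:reduce} and Proposition \ref{prop:exp} give an effective bound for the greatest prime factor of $mn$. For each of the finitely many remaining pairs $(p,q)$, the curve \eqref{eq-main} has genus $(p-1)(q-1)/2\geq2$, and so has finitely many rational points by Faltings' theorem \cite{Fa}. The remarks after Lemma \ref{lem:reduce} complete the proof. \qed

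\subsection{Proof of Theorem \ref{Main}}

By Lemma \ref{lem:reduce} and the remarks after it, it suffices to bound $q$ and $h$ effectively for solutions of \eqref{eq-main} in which $Z$ is a power of a prime $\ell$. Proposition \ref{prop:exp}, with $S=\emptyset$ and $\kappa=1$, bounds $q$.

Dahmen and Siksek \cite{DS} proved that $A^5+B^5=C^7$ has no solution in nonzero coprime integers. Hence $(p,q)\neq(5,7)$. Since $q\geq p+2$ and $(p-2)(3p+1)=3(p-1)^2+p-5$, this implies that
\begin{equation}\label{strict}
(p-2)(p+2q-3)>3(p-1)^2 .
\end{equation}

We have $h=\lambda_\ell+\lambda_\infty$, so some $v\in\{\ell,\infty\}$ satisfies $\lambda_v\geq h/2$. By \eqref{hlow}, this $v$ is a pole. Exactly $2\lfloor p/3\rfloor\geq2(p-2)/3$ coefficients of $\phi$ vanish. By Lemma \ref{lem:sparse} with $\chi=\phi$, we may therefore apply \eqref{general} with
$$
\delta=\frac{2(p-2)}{3(p-1)},\qquad d=q-1,\qquad\text{and some } k\leq\frac{p-1}2 .
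$$
As $(k+d)/k\geq(p+2q-3)/(p-1)$, we obtain
$$
\left(\frac{(p-2)(p+2q-3)}{3(p-1)^2}-1\right)kh\leq E\log(3q).
$$
By \eqref{strict}, the first factor is at least $1/(3p^2)$. Since $E\leq q^2$, we conclude that $h\leq3p^2q^2\log(3q)$. \qed

%------------------------------
\section{Concluding remarks}
%------------------------------

The constant $2/3$ in Theorem \ref{General} comes from the last step in the proof of Proposition \ref{prop:exp}. If a proportion $\delta$ of the embeddings is principal, that step requires $\kappa>1/(3\delta-1)$, and the element $\psi$ provides $\delta=5/6-o(1)$. A Stickelberger element with smaller support would improve the constant. Even $\delta=1$, however, would only give $\kappa>1/2$. In particular, our argument does not treat denominators made up of two large prime powers of about the same size.

Faltings' theorem is the only ineffective ingredient in Theorem \ref{General}. The constant in Theorem \ref{Main} is effective, but we have not computed it. We expect that \eqref{Cat} has no solutions beyond $(\pm3)^2-2^3=1$.

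\end{document}
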